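\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Ground states of nematic cells]{One-dimensional symmetry of Fr\'eedericksz ground states with unequal elastic constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The classical theory of the Fr\'eedericksz transition assumes that the director of a nematic layer depends only on the distance to the plates. We prove that the resulting splay and bend profiles are the only global minimizers of the three-dimensional Oseen--Frank energy, for every field strength and every lateral period, when $K_1\le 2K_2$ and $K_1/3\le K_3\le(1+\sqrt2)K_1$. Near the threshold of the splay transition, and under a lower bound on $K_3$ alone, we show that the ground states are one-dimensional for all lateral periods if and only if $K_2/K_1$ is at least the Lonberg--Meyer ratio $0.303\ldots$
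\end{abstract}

\maketitle

\section{Introduction}

A nematic liquid crystal confined between two treated plates keeps the orientation imposed by the plates until an applied field exceeds a critical strength. Above this value the molecules rotate in the interior of the layer. This is the Fr\'eedericksz transition \cite{FZ}, which underlies liquid crystal displays and the standard measurements of the elastic constants. Its theory was developed by Saupe \cite{Saupe}, Dafermos \cite{Dafermos} and Deuling \cite{Deuling}, among others (see \cite{Stewart,Virga}), under the assumption that the director varies only across the layer. The assumption can fail. Lonberg and Meyer \cite{LM} discovered that a material with a small twist constant forms stripes instead, and stripes also occur when the bend constant is large \cite{AHJ}. The problem addressed here is to decide when the one-dimensional states are the true ground states.

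Let $\T$ be a flat two-dimensional torus of any size and shape, and let $\Omega=\T\times(0,1)$, with coordinates $(x,z)$. We write $\av{\cdot}$ for the mean over $\T$, and $\nabla'$, $\dv'$ for the operators acting in $x$. The director is a map $n=(v,w):\Omega\to S^2$, with $v=(n_1,n_2)$ and $w=n_3$. Its elastic energy density is
\[
W(n)=K_1(\dv n)^2+K_2(n\cdot\curl n)^2+K_3|n\times\curl n|^2,
\]
where $K_1,K_2,K_3>0$ are the splay, twist and bend constants. Given $\alpha_0,\alpha_1\in[0,\pi/2]$, the admissible class is
\[
\mathcal A=\{n\in H^1(\Omega;S^2):\ n(\cdot,j)=(\cos\alpha_j,0,\sin\alpha_j),\ j=0,1\}.
\]
The splay cell corresponds to $\alpha_0=\alpha_1=0$, the bend cell to $\alpha_0=\alpha_1=\pi/2$, and the hybrid cell to $\alpha_0=0$, $\alpha_1=\pi/2$. Up to a factor $1/2$, the energy per unit area is
\begin{equation}\label{E}
E(n)=\int_0^1\av{W(n)-h^2n_3^2-\tilde h^2n_1^2}\dd z-C(n).
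\end{equation}
Here $h,\tilde h\ge0$ measure a magnetic field normal, respectively parallel, to the plates. The last term accounts for a voltage $U$ between the plates:
\[
C(n)=\min\Big\{\int_0^1\av{\varepsilon_\perp|\nabla\Phi|^2+\varepsilon_a(n\cdot\nabla\Phi)^2}\dd z:\ \Phi\in H^1(\Omega),\ \Phi(\cdot,0)=0,\ \Phi(\cdot,1)=U\Big\},
\]
with $\varepsilon_\perp>0$ and $\varepsilon_\perp+\varepsilon_a>0$. For a planar state $n=(\cos\theta(z),0,\sin\theta(z))$ the optimal $\Phi$ is unique, hence independent of $x$, and the energy becomes
\begin{equation}\label{I}
I(\theta)=\int_0^1\big(g(\theta)\theta'^2-h^2\sin^2\theta-\tilde h^2\cos^2\theta\big)\dd z-U^2\Big(\int_0^1\frac{\dd z}{\varepsilon_\perp+\varepsilon_a\sin^2\theta}\Big)^{-1},
\end{equation}
where $g(\theta)=K_1\cos^2\theta+K_3\sin^2\theta$. The classical profile $\theta_*$ is the unique minimizer of $I$ among functions $\theta:[0,1]\to[0,\pi/2]$ with $\theta(j)=\alpha_j$ (cf.\ Lemma \ref{oned}).

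The global minimality results that we know in this geometry concern mostly the one-constant approximation $K_1=K_2=K_3$. Bedford \cite{Bedford} found the minimizers among functions of $z$ in a hybrid cholesteric cell for general constants, and proved their minimality in three dimensions for equal constants and long pitch. The recent study of the electrostatic coupling by Di Fratta, Slastikov and Zarnescu \cite{DSZ} also assumes equal constants. A well-known comparison with the Dirichlet integral (cf.\ \eqref{coer}) covers, in addition, states that involve only the mode with the smallest constant, such as pure twist when $K_2\le\min(K_1,K_3)$. Otherwise the available analyses treat linear stability \cite{LM,Oldano,CL,SDWT}, or the critical fields at which the undistorted state loses minimality and stability \cite{LP,Aramaki}. Ordinary nematics have $K_2<K_1<K_3$, and for them the minimality of the distorted splay and bend states in cells of arbitrary width appears to have remained open.

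We suppose first that
\begin{equation}\label{hyp}
K_1\le2K_2,\qquad \tfrac13K_1\le K_3\le(1+\sqrt2)K_1.
\end{equation}
These conditions hold for the usual tabulated values of $(K_1,K_2,K_3)$ for MBBA, 5CB and PAA, which in piconewtons are approximately $(6,3.8,7.5)$, $(6.2,3.9,8.2)$ and $(6.9,3.8,11.9)$ (cf.\ \cite{Stewart}). To every $n\in\mathcal A$ we associate its mean tilt $\Theta:[0,1]\to[0,\pi/2]$, defined by
\[
\sin^2\Theta(z)=\av{w^2(\cdot,z)}.
\]
Since $\sin\Theta$ and $\cos\Theta$ are the norms of maps in $H^1(0,1;L^2(\T))$, we have $\Theta\in H^1(0,1)$, and $\Theta(j)=\alpha_j$. Our first result is:

\begin{theorem}\label{th1}
The following statements hold.
\begin{itemize}
\item[(i)] Under \eqref{hyp}, every $n\in\mathcal A$ satisfies
\begin{equation}\label{main}
\int_0^1\av{W(n)}\dd z\ge\int_0^1g(\Theta)\Theta'^2\dd z.
\end{equation}
\item[(ii)] Under \eqref{hyp}, for every $\T$, $\alpha_0$, $\alpha_1$, $h$, $\tilde h$ and $U$, we have $\min_{\mathcal A}E=I(\theta_*)$. The minimizers are exactly the maps in $\mathcal A$ of the form
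\begin{equation}\label{form}
n=\big(\cos\theta_*(z)\,\mathbf e,\ \pm\sin\theta_*(z)\big),
\end{equation}
where the sign and the unit vector $\mathbf e\in\R^2$ are constant, and $\mathbf e=(\pm1,0)$ if $\tilde h\ne0$.
\item[(iii)] If $K_1>2K_2$, then, whatever the value of $K_3$, inequality \eqref{main} fails in the splay cell over every sufficiently large square torus.
\end{itemize}
\end{theorem}

For equal constants, \eqref{main} is the convexity inequality for gradients \cite{HO}, \cite[Theorem 7.8]{LL}, applied to $v$ and to $w$. For unequal constants, $W$ contains products of horizontal and vertical derivatives, so a horizontal modulation may lower the energy. We deal with these products by means of two null Lagrangians. The first is the usual saddle-splay term \cite{Ericksen,HKL}. The second is the horizontal divergence of the quartic field $w(w^2-\sin^2\Theta)v$, which compensates for the difference between $K_1$ and $K_3$ (cf.\ Lemma \ref{alg}).

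Statement (iii) concerns arbitrary tilt profiles. It does not exclude that the particular profile $\theta_*$ remains minimizing for smaller values of $K_2$. Our second result examines this point in the setting of Lonberg and Meyer, namely the splay cell with $\tilde h=U=0$. There the classical threshold is $h_F=\pi\sqrt{K_1}$, and the linear theory \cite{LM,Oldano} predicts stripes when $K_2/K_1$ is smaller than
\begin{equation}\label{rc}
r_c=\frac{\sqrt{1-8/\pi^2}}{1+\sqrt{1-8/\pi^2}}=0.303\ldots
\end{equation}

\begin{theorem}\label{th2}
Let $\alpha_0=\alpha_1=0$, $\tilde h=U=0$, and $K_3\ge r_cK_1$.
\begin{itemize}
\item[(i)] If $K_2\ge r_cK_1$, there is $h^*>h_F$, depending only on $K_1$ and $K_3$, with the following property. For every $\T$, the only minimizer of $E$ is $e_1=(1,0,0)$ when $h\le h_F$, and the only minimizers are the two states $(\cos\theta_*,0,\pm\sin\theta_*)$ when $h_F<h<h^*$.
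\item[(ii)] If $K_2<r_cK_1$, then for every sufficiently large square torus and every $h$ close enough to $h_F$, no minimizer of $E$ depends on $z$ alone.
\end{itemize}
\end{theorem}

Statement (ii) is the Lonberg--Meyer instability, and its short proof is included for completeness. The new statement is (i). It shows that the linear criterion is exact for the nonlinear problem, including at the critical ratio. In particular no configuration of large amplitude, with or without defects, can preempt the classical transition, however wide the cell is.

We do not obtain the phase diagram for all values of the constants. Outside the range \eqref{hyp} our results do not cover strong fields, and twisted anchoring is not considered.

\section{General results for the energy and the planar states}

The lemmas of this section hold for all positive $K_1,K_2,K_3$. We begin by expressing $W$ in a frame adapted to the plates. Where $|w|<1$, we set $\varrho=|v|$ and $\hat v=v/\varrho$, and we complete $n$ to an orthonormal frame with
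\[
m=(-w\hat v,\varrho),\qquad p=(\hat v^\perp,0).
\]
For $\xi\in\{n,m,p\}$ and $\zeta\in\{m,p\}$, let $a_{\xi\zeta}=\zeta\cdot(\xi\cdot\nabla)n$. This is a pointwise definition, and the frame is never differentiated. On the set $\{|w|=1\}$ we have $\nabla n=0$ a.e., and there we put $a_{\xi\zeta}=0$. Finally, let $N(n)=\tr\big((\nabla n)^2\big)-(\dv n)^2$.

\begin{lemma}\label{frame}
For $n\in\mathcal A$ we have $\int_0^1\av{N(n)}\dd z=0$, and a.e.
\begin{equation}\label{dec}
\begin{aligned}
W(n)+K_1N(n)={}&K_1(a_{mm}^2+a_{pp}^2)+K_3(a_{nm}^2+a_{np}^2)\\
&+\tfrac{K_1}2(a_{mp}+a_{pm})^2+\big(K_2-\tfrac{K_1}2\big)(a_{mp}-a_{pm})^2.
\end{aligned}
\end{equation}
Moreover, for every $r\le K_2$,
\begin{equation}\label{coer}
\int_0^1\av{W(n)}\dd z\ge\int_0^1\av{r|\nabla n|^2+(K_1-r)(\dv n)^2+(K_3-r)|(n\cdot\nabla)n|^2}\dd z.
\end{equation}
\end{lemma}

\begin{proof}
For a smooth $\R^3$-valued map, $N(n)$ is the divergence of $(n\cdot\nabla)n-n\dv n$. The third component of this field is $v\cdot\nabla'w-w\dv'v$, which vanishes on a plate where $n$ is constant. The first claim follows by approximating $n$ in $H^1(\Omega;\R^3)$ by smooth maps with the same boundary values.

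Since the derivatives of $n$ are orthogonal to $n$, we have
\begin{gather*}
\dv n=a_{mm}+a_{pp},\qquad (n\cdot\curl n)^2=(a_{mp}-a_{pm})^2,\\
|n\times\curl n|^2=|(n\cdot\nabla)n|^2=a_{nm}^2+a_{np}^2,\qquad N(n)=2(a_{mp}a_{pm}-a_{mm}a_{pp}).
\end{gather*}
This gives \eqref{dec}. It also gives $|\nabla n|^2=(\dv n)^2+(n\cdot\curl n)^2+|n\times\curl n|^2+N(n)$, whence \eqref{coer}.
\end{proof}

Next we collect the properties of the classical profile. Its uniqueness comes from the convexity of $I$ as a function of $\sin^2\theta$, a familiar device for sublinear problems \cite{BO}.

\begin{lemma}\label{oned}
The functional $I$ has a unique minimizer $\theta_*$ among the functions $\theta\in H^1(0,1;[0,\pi/2])$ with $\theta(j)=\alpha_j$, and $\theta_*$ is smooth. If $\theta_*$ is not constant, then it has finitely many critical points and $0<\theta_*<\pi/2$ on $(0,1)$.
\end{lemma}

\begin{proof}
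Existence follows from the direct method. The value of $I$ does not change when a real-valued $\theta$ is replaced by $\operatorname{dist}(\theta,\pi\mathbb Z)$. Thus a minimizer is also a minimizer without the constraint on its range, and it is a smooth solution of
\begin{equation}\label{ode}
2g(\theta)\theta''+g'(\theta)\theta'^2+\Big(h^2-\tilde h^2+\frac{\varepsilon_ac_0^2}{(\varepsilon_\perp+\varepsilon_a\sin^2\theta)^2}\Big)\sin2\theta=0
\end{equation}
for some constant $c_0$. If $\theta'$ and $\theta''$ vanish at the same point, then $\theta$ is constant, by uniqueness for the Cauchy problem. This happens at an accumulation point of critical points, and at an interior point where $\theta\in\{0,\pi/2\}$. The last assertion follows.

Let $\theta_1,\theta_2$ be minimizers, put $s_i=\sin\theta_i$ and $c_i=\cos\theta_i$, and define $\theta$ by
\[
s=\sin\theta=\big(\tfrac12(s_1^2+s_2^2)\big)^{1/2},\qquad c=\cos\theta=\big(\tfrac12(c_1^2+c_2^2)\big)^{1/2}.
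\]
We have $g(\theta)\theta'^2=K_1s'^2+K_3c'^2$. Also $s'^2\le\frac12(s_1'^2+s_2'^2)$ a.e., with equality only where $s_1s_2'=s_2s_1'$, and similarly for $c$. The magnetic terms in \eqref{I} are affine in $\sin^2\theta$. The electric term is convex in $\sin^2\theta$, being the supremum over $\Phi=\Phi(z)$ of the affine functionals $-\int_0^1(\varepsilon_\perp+\varepsilon_a\sin^2\theta)\Phi'^2$. By minimality, we deduce that a.e.
\[
s_1c_2\theta_2'=s_2c_1\theta_1',\qquad c_1s_2\theta_2'=c_2s_1\theta_1'.
\]
Adding these relations gives $\sin(\theta_1+\theta_2)(\theta_1-\theta_2)'=0$. Since $\sin(\theta_1+\theta_2)>0$ wherever $\theta_1\ne\theta_2$, the function $(\theta_1-\theta_2)^2$ is constant, and it vanishes at $z=0$.
\end{proof}

Both negative statements use the following long-wave perturbations, which go back to \cite{LM,Oldano}.

\begin{lemma}\label{test}
Let $\alpha_0=\alpha_1=0$. Suppose that $y\in C^\infty([0,1])$ is nonnegative, vanishes at $0$ and $1$, and satisfies
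\[
\Gamma(y):=K_2^2\int_0^1y^2-(K_1-K_2)^2\int_0^1(y-\bar y)^2<0,\qquad\text{where }\bar y=\int_0^1y.
\]
Then, for every sufficiently large square torus, there are $\beta>0$ and maps $n_\eta\in\mathcal A$ such that, as $\eta\downarrow0$, their mean tilt satisfies $\sin\Theta_\eta=\eta y/\sqrt2+O(\eta^3)$ in $C^1$, and
\[
\int_0^1\av{W(n_\eta)}\dd z=\frac{\eta^2}2\Big(K_1\int_0^1y'^2-\beta\Big)+O(\eta^3).
\]
\end{lemma}

\begin{proof}
Let $\T=(\R/\ell\mathbb Z)^2$ and $q=2\pi/\ell$. We set
\[
Y(z)=\frac{K_1-K_2}{K_2}\int_0^z(y-\bar y),\qquad u=(0,\,qY\sin qx_2,\,y\cos qx_2),\qquad n_\eta=\frac{e_1+\eta u}{|e_1+\eta u|}.
\]
Since $u$ vanishes on the plates, $n_\eta\in\mathcal A$. The formula for $\Theta_\eta$ follows from $|e_1+\eta u|^2=1+\eta^2|u|^2$. Moreover $\dv u=(y'+q^2Y)\cos qx_2$ and $\curl u=-q(y+Y')\sin(qx_2)\,e_1$. Hence the coefficient of $\eta^2/2$ in the elastic energy is
\[
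\int_0^1K_1(y'+q^2Y)^2+K_2q^2(y+Y')^2=K_1\int_0^1y'^2+\frac{q^2}{K_2}\Gamma(y)+K_1q^4\int_0^1Y^2,
\]
where we integrated $y'Y$ by parts. The sum of the last two terms is negative for small $q$.
\end{proof}

\section{Proof of Theorems \ref{th1} and \ref{th2}}

After dividing the energy by $K_1$ and renaming the parameters, we may assume that $K_1=1$. We write $k=K_3$ and $\delta=k-1$, so that $g(\theta)=1+\delta\sin^2\theta$ and $h_F=\pi$.

\begin{proof}[Proof of Theorem \ref{th1} (i)]
By \eqref{hyp} we have $K_2\ge1/2$ and $-2/3\le\delta\le\sqrt2$. Let $\sigma(z)=\av{w^2}=\sin^2\Theta$, and define
\[
Q=a_{mm}^2+a_{pp}^2+ka_{nm}^2,\qquad T=(1+\delta\sigma)\,w\,\partial_zw+\frac\delta2\dv'\big(w(w^2-\sigma)v\big).
\]
According to \eqref{dec}, $W(n)+N(n)\ge Q$. The main step is a pointwise estimate of $T$.

\begin{lemma}\label{alg}
There is a polynomial $R$, depending only on $\delta$ and positive on $(0,1)$, such that the function
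\[
H=w^2(1-\sigma)^2+k(1-w^2)\sigma^2-(w^2-\sigma)^2R(w^2)
\]
is nonnegative and satisfies $T^2\le QH$ a.e.\ in $\Omega$.
\end{lemma}

\begin{proof}
We put
\[
t=w^2,\qquad X=t-\sigma,\qquad \tau=1+\tfrac\delta2(3-4t).
\]
Suppose that $|w|<1$. Then $e_3=wn+\varrho m$, $(\hat v,0)=\varrho n-wm$, and $\xi\cdot\nabla w=\varrho a_{\xi m}$. Setting $\chi=\varrho a_{nm}-wa_{mm}$, we find
\[
\partial_zw=\varrho^2a_{mm}+w\varrho a_{nm},\qquad v\cdot\nabla'w=\varrho^2\chi,\qquad \dv'v=\dv n-\partial_zw=a_{pp}-w\chi.
\]
Therefore
\[
\dv'(wXv)=P\chi+wXa_{pp},\qquad P=(1-t)(3t-\sigma)-tX.
\]
Expanding both sides shows that
\[
(1+\delta\sigma)t+\tfrac\delta2P=k\sigma+\tau X,\qquad (1+\delta\sigma)(1-t)-\tfrac\delta2P=1-\sigma-\tau X.
\]
It follows that
\[
T=w(1-\sigma-\tau X)\,a_{mm}+\varrho(k\sigma+\tau X)\,a_{nm}+\tfrac\delta2wX\,a_{pp}.
\]
This identity also holds a.e.\ on $\{|w|=1\}$, where both sides vanish. By the Cauchy--Schwarz inequality, $T^2\le QH$ with
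\[
H=t(1-\sigma-\tau X)^2+\frac{1-t}k(k\sigma+\tau X)^2+\frac{\delta^2}4tX^2\ge0.
\]
When the squares are expanded, the cross terms add up to $-2\tau X^2$. Hence $H$ has the stated form, with
\[
R(t)=2\tau-\frac{1+\delta t}k\,\tau^2-\frac{\delta^2}4t.
\]
Substituting the value of $\tau$, we obtain
\begin{align*}
kR(t)&=1+\delta(2-t)+\tfrac{\delta^2}4(3-5t)-\delta^3t\big(\tfrac52-6t+4t^2\big)\\
&=(1-t)\big(1+\tfrac\delta2\big)\big(1+\tfrac{3\delta}2\big)+t(1+\delta)\big(1-\tfrac{\delta^2}2\big)-2\delta^3t(1-t)(1-2t).
\end{align*}
Consider the three terms in the last line. If $0\le\delta\le\sqrt2$, the first is at least $1-t$ and the second is nonnegative. The third is at least $-(1-t)\delta^3/4$, because $2t(1-2t)\le1/4$. Thus $kR\ge(1-t)(1-1/\sqrt2)$.

If $-2/3\le\delta<0$, the first term is nonnegative and the second is at least $7t/27$. The third is at least $-t|\delta|^3/4\ge-2t/27$, because $2(1-t)(2t-1)\le1/4$. Thus $kR\ge5t/27$.
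\end{proof}

For a.e.\ $z$, the field $w(w^2-\sigma)v$ belongs to $H^1(\T)$, so its divergence has zero mean. Consequently $\av T=(1+\delta\sigma)\sigma'/2$. Setting $b_0=\sigma(1-\sigma)(1+\delta\sigma)$, we get
\[
\av T^2=b_0\,g(\Theta)\Theta'^2,\qquad \av H=b_0-\av{(w^2-\sigma)^2R(w^2)}.
\]
By Lemma \ref{alg} and the Cauchy--Schwarz inequality on $\T$,
\begin{equation}\label{slice}
b_0\,g(\Theta)\Theta'^2\le\av Q\Big(b_0-\av{(w^2-\sigma)^2R(w^2)}\Big).
\end{equation}
Where $0<\sigma<1$ we have $b_0>0$, and so $\av Q\ge g(\Theta)\Theta'^2$. On the set where $\sigma\in\{0,1\}$ we have $\Theta'=0$ a.e., and the same inequality is trivial. Hence
\begin{equation}\label{chain}
\av{W(n)+N(n)}\ge\av Q\ge g(\Theta)\Theta'^2\qquad\text{for a.e. }z.
\end{equation}
Integrating and using Lemma \ref{frame}, we obtain \eqref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1} (ii)]
Let $n\in\mathcal A$. We have $\av{n_1^2}\le\cos^2\Theta$. By restricting the minimum that defines $C(n)$ to potentials $\Phi=\Phi(z)$, we also have
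\[
C(n)\le U^2\Big(\int_0^1\frac{\dd z}{\varepsilon_\perp+\varepsilon_a\sin^2\Theta}\Big)^{-1}.
\]
Together with \eqref{main}, this gives $E(n)\ge I(\Theta)\ge I(\theta_*)$. The maps described in the statement have energy $I(\theta_*)$, so they are minimizers.

Conversely, let $n$ be a minimizer. Then $\Theta=\theta_*$ by Lemma \ref{oned}, and equality holds in \eqref{main}, hence in \eqref{chain} for a.e.\ $z$. If $\theta_*$ is constant, the elastic energy of $n$ vanishes, and $n$ is constant by \eqref{coer} with $r=\min_iK_i$. In particular it has the form \eqref{form}.

Suppose now that $\theta_*$ is not constant. By Lemma \ref{oned}, we have $0<\sigma<1$ on $(0,1)$ and $\av Q=g(\theta_*)\theta_*'^2>0$ for a.e.\ $z$. Thus \eqref{slice} yields $\av{(w^2-\sigma)^2R(w^2)}=0$. For a.e.\ $z$, the function $w(\cdot,z)\in H^1(\T)$ therefore takes its values in the finite set $\{0,\pm1,\pm\sqrt\sigma\}$, and so it is constant. It follows that $w$ is a continuous function of $z$ alone, and that $w=\pm\sin\theta_*$ with a fixed sign.

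The relation $\varrho a_{\xi m}=\xi\cdot\nabla w$ now gives $a_{mm}=w'$, $a_{nm}=ww'/\varrho$ and $a_{pm}=0$. In particular $a_{mm}^2+ka_{nm}^2=g(\theta_*)\theta_*'^2$. By equality in \eqref{chain}, all the other terms on the right of \eqref{dec} vanish, whence $a_{pp}=a_{np}=a_{mp}=0$. Since $\varrho=\cos\theta_*>0$ in $\Omega$, the unit field $\hat v$ belongs to $H^1_{\mathrm{loc}}(\Omega)$, and $a_{\xi p}=\varrho\,\hat v^\perp\cdot(\xi\cdot\nabla)\hat v$. Thus $\hat v$ is constant, which proves \eqref{form}.

Finally, if $\tilde h\ne0$, equality also requires $\av{n_1^2}=\cos^2\theta_*$, that is, $n_2=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1} (iii)]
If $y\not\equiv0$ is supported in an interval of length $d$, then $\bar y^2\le d\int y^2$, and so $\int(y-\bar y)^2\ge(1-d)\int y^2$. Since $K_1-K_2>K_2$, we have $\Gamma(y)<0$ for small $d$. For the maps of Lemma \ref{test},
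\[
\int_0^1g(\Theta_\eta)\Theta_\eta'^2\ge\int_0^1\big((\sin\Theta_\eta)'\big)^2=\frac{\eta^2}2\int_0^1y'^2+O(\eta^4),
\]
and this exceeds their elastic energy when $\eta$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2} (i)]
We set $r=r_c$, $L=1-r$ and $M=k-r\ge0$. By \eqref{rc} and $\pi^2>9.8$,
\begin{equation}\label{num}
r^2=L^2\Big(1-\frac8{\pi^2}\Big),\qquad k\ge r>\frac3{10},\qquad L^2<\frac12.
\end{equation}
The energy is nonincreasing in $h$, and $E(e_1)=0$ for all $h$. Hence the case $h<\pi$ follows from the case $h=\pi$, and we assume that $h\ge\pi$.

Let $s=\sin\theta_*$ and $c=\cos\theta_*$, so that $I(\theta_*)=\int_0^1(s'^2+kc'^2-h^2s^2)$. If $h=\pi$, then $\theta_*=0$ by the Poincar\'e inequality and Lemma \ref{oned}, and we put $y=\sin\pi z$. If $h>\pi$, then $I(\eta\sin\pi z)<0$ for small $\eta>0$, so $\theta_*$ is not constant. In this case we put $\kappa=\max s\in(0,1)$ and $y=s/\kappa$. In both cases $c>0$ on $[0,1]$, and we define
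\[
b=-\frac{c'}c,\qquad \lambda=-\frac{kc''}c,\qquad V=h^2+\lambda,\qquad G(z)=-\frac{2L}\pi+\int_0^zc\,(Ly'-Mby).
\]
Equation \eqref{ode} reads $c(s''+h^2s)=ksc''$. Since $s$, $c'$ and $b$ vanish at $0$ and $1$, we have
\begin{equation}\label{el}
y''+Vy=0,\qquad y(0)=y(1)=0,\qquad I(\theta_*)=\int_0^1\lambda\dd z.
\end{equation}
We also introduce
\[
\gamma=\int_0^1\Big(r^2y^2-\frac{G^2}{c^2}\Big)\dd z,\qquad J(\omega)=\int_0^1\big(\omega'^2-V\omega^2-(L\omega'-Mb\omega)^2\big)\dd z.
\]

The proof rests on two lemmas. In the first we use the constraint $|n|=1$ to bound the energy gap by a quadratic form, as is done for equal constants in \cite{Bedford}. Given $n=(v,w)\in\mathcal A$, we write
\[
D=\dv'v,\qquad v=c\,u,\qquad w=A(x)y(z)+\omega(x,z),\qquad\text{with }\int_0^1y\,\omega\dd z=0\text{ for a.e. }x.
\]
Then $A\in H^1(\T)$, and on the plates $\omega=0$ and $u=(1,0)$.

\begin{lemma}\label{quad}
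For every $n\in\mathcal A$ and $h\ge\pi$,
\begin{equation}\label{gap}
\begin{aligned}
E(n)-I(\theta_*)\ge{}&\frac\gamma r\av{|\nabla'A|^2}+\av{J(\omega)}\\
&+\int_0^1\av{r\Big|c\,u_z+\frac G{rc}\nabla'A\Big|^2+(D+L\omega_z-Mb\omega)^2}\dd z.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
The vector $B=(n\cdot\nabla)n$ is orthogonal to $n$. Hence $|B_3|\le|v||B|$, and so $|B|^2\ge2bB_3-b^2|v|^2$. Here $B_3=v\cdot\nabla'w-\frac12\partial_z|v|^2$. Integrating by parts and using $b'-b^2=-c''/c$, we get
\[
\int_0^1\av{|B|^2}\dd z\ge\int_0^1\av{-2bwD-\frac{c''}c|v|^2}\dd z.
\]
On the torus we have $\av{|\nabla'v|^2}\ge\av{D^2}$. We insert these two bounds in \eqref{coer}, and subtract $I(\theta_*)=\int_0^1\lambda\av{w^2+|v|^2}\dd z$. Since $r+L=1$ and $k-M=r$, the result is
\begin{equation}\label{q1}
\begin{aligned}
E(n)-I(\theta_*)\ge\int_0^1\Big\langle&w_z^2-Vw^2+r\Big(|v_z|^2+\frac{c''}c|v|^2\Big)\\
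&+r|\nabla'w|^2+D^2+2(Lw_z-Mbw)D\Big\rangle\dd z.
\end{aligned}
\end{equation}
By \eqref{el}, the boundary conditions and the orthogonality of $y$ and $\omega$, for a.e.\ $x$ we have
\begin{gather*}
\int_0^1(w_z^2-Vw^2)=\int_0^1(\omega_z^2-V\omega^2),\qquad \int_0^1\Big(|v_z|^2+\frac{c''}c|v|^2\Big)=\int_0^1c^2|u_z|^2,\\
\int_0^1|\nabla'w|^2\ge|\nabla'A|^2\int_0^1y^2.
\end{gather*}
The contribution of $Ay$ to the last term of \eqref{q1} is
\[
2\int_0^1G'\av{A\dv'u}\dd z=-2\int_0^1G'\av{\nabla'A\cdot u}\dd z=2\int_0^1G\av{\nabla'A\cdot u_z}\dd z.
\]
There is no boundary term, because $u$ is constant on the plates and $\av{\nabla'A}=0$. Completing the squares in $u_z$ and in $D$ gives \eqref{gap}.
\end{proof}

\begin{lemma}\label{pos}
There is $h^*>\pi$, depending only on $k$, such that:
\begin{itemize}
\item[(a)] for $\pi\le h<h^*$, we have $J(\omega)\ge\frac15\int_0^1\omega'^2$ for all $\omega\in H^1_0(0,1)$ with $\int_0^1y\omega=0$;
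\item[(b)] $\gamma=0$ for $h=\pi$, and $\gamma>0$ for $\pi<h<h^*$.
\end{itemize}
\end{lemma}

\begin{proof}
For $h>\pi$, equation \eqref{ode} has the first integral $g(\theta_*)\theta_*'^2=h^2(\kappa^2-s^2)$. Every critical point of $\theta_*$ is thus a maximum point, and is nondegenerate by \eqref{ode}, so there is only one. We can therefore write $y=\sin\psi$, with $\psi$ increasing from $0$ to $\pi$, and the first integral becomes
\begin{equation}\label{psi}
h\dd z=j\dd\psi,\qquad j=\Big(1+\frac{k\kappa^2y^2}{1-\kappa^2y^2}\Big)^{1/2}.
\end{equation}
This also holds for $h=\pi$, with $\kappa=0$ and $\psi=\pi z$. The relation $h=\int_0^\pi j\dd\psi$ shows that $\kappa\to0$ as $h\downarrow\pi$. In this limit $y\to\sin\pi z$ uniformly, by \eqref{psi}, and $\theta_*\to0$ in $C^2$, by the first integral and \eqref{ode}. Hence $b\to0$ and $V\to\pi^2$ uniformly.

If $\int y\omega=0$, it follows that $|\int\omega\sin\pi z|\le o(1)\|\omega\|_{L^2}$. The second Dirichlet eigenvalue of $(0,1)$ is $4\pi^2$, so $\int V\omega^2\le(\frac14+o(1))\int\omega'^2$. Thus $J(\omega)\ge(\frac34-L^2-o(1))\int\omega'^2$, and (a) follows from \eqref{num}.

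To prove (b), we regard $c=(1-\kappa^2y^2)^{1/2}$ and $G$ as functions of $y$. Since $\mathrm dG/\mathrm dy=Lc-M\kappa^2y^2/c$, we have
\[
G=L\Big(y-\frac2\pi\Big)-\kappa^2\Big(\frac L6+\frac M3\Big)y^3+O(\kappa^4).
\]
Moreover $j=1+\frac k2\kappa^2y^2+O(\kappa^4)$ and $c^{-2}=1+\kappa^2y^2+O(\kappa^4)$. Let $[\cdot]$ denote the mean over $\psi\in(0,\pi)$. From $[y]=\frac2\pi$, $[y^2]=\frac12$, $[y^3]=\frac4{3\pi}$ and $[y^4]=\frac38$, we compute
\begin{gather*}
\mu_0:=\big[(y-\tfrac2\pi)^2\big]=\frac12-\frac4{\pi^2},\qquad \mu_1:=\big[y^2(y-\tfrac2\pi)^2\big]=\frac38-\frac{10}{3\pi^2},\\
\mu_2:=\big[y^3(y-\tfrac2\pi)\big]=\frac38-\frac8{3\pi^2}>0.
\end{gather*}
By \eqref{psi}, $h\gamma/\pi=[\,j(r^2y^2-G^2/c^2)\,]$. By \eqref{num}, $r^2=2L^2\mu_0$, so the terms of order zero cancel. In particular $\gamma=0$ when $h=\pi$. At the next order,
\begin{align*}
\frac{h\gamma}{\pi L^2}&=\kappa^2\Big(\frac{3k}8\mu_0-\Big(1+\frac k2\Big)\mu_1+\Big(\frac13+\frac{2M}{3L}\Big)\mu_2\Big)+O(\kappa^4)\\
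&=\kappa^2\Big(\frac k{6\pi^2}+\frac{22}{9\pi^2}-\frac14+\frac{2M}{3L}\mu_2\Big)+O(\kappa^4).
\end{align*}
Since $k>3/10$ and $M\ge0$, the coefficient of $\kappa^2$ exceeds $\frac{449}{180\pi^2}-\frac14$. This number is positive, because $\pi^2<9.9<449/45$.
\end{proof}

\emph{Conclusion of the proof of Theorem \ref{th2} (i).}
Let $\pi\le h<h^*$. By Lemma \ref{pos}, every term on the right of \eqref{gap} is nonnegative, whatever the torus $\T$. Hence $\min_{\mathcal A}E=I(\theta_*)$, and all these terms vanish for a minimizer. In particular $\omega=0$.

If $h>\pi$, then $\gamma>0$, so $A$ is constant and $u_z=0$. Thus $v=(c,0)$, and the constraint $|n|=1$ gives $w=Ay=\pm s$.

If $h=\pi$, then $c=1$, and the vanishing of the two squares in \eqref{gap} means that
\[
v=(1,0)-\frac1r\Big(\int_0^zG\Big)\nabla'A,\qquad \dv'v=0.
\]
Since $G\not\equiv0$, the function $A$ is harmonic on $\T$, hence constant. Therefore $v=(1,0)$ and $n=e_1$.
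\end{proof}

\begin{proof}[Proof of Theorem \ref{th2} (ii)]
For $y=\sin\pi z$ we have $2\Gamma(y)=K_2^2-(1-K_2)^2(1-8/\pi^2)$, which is negative when $K_2<r_c$. On every sufficiently large square torus, Lemma \ref{test} then provides a map $n_\eta$ with $E(n_\eta)<0$ for $h=\pi$. On the other hand, if $n\in\mathcal A$ depends on $z$ alone, then $W(n)\ge w'^2$, and the Poincar\'e inequality gives $E(n)\ge-\max(h^2-\pi^2,0)$. By continuity in $h$, the map $n_\eta$ has less energy than every such $n$ when $h$ is close to $\pi$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHJ} D. W. Allender, R. M. Hornreich and D. L. Johnson, \emph{Theory of the stripe phase in bend-Fr\'eedericksz-geometry nematic films}, Phys. Rev. Lett. \textbf{59} (1987), 2654--2657.

\bibitem{Aramaki} J. Aramaki, \emph{The Freedericksz transition and the asymptotic behavior in nematic liquid crystals}, J. Partial Differ. Equ. \textbf{25} (2012), 276--294.

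\bibitem{Bedford} S. J. Bedford, \emph{Global minimisers of cholesteric liquid crystal systems}, arXiv:1411.3599.

\bibitem{BO} H. Brezis and L. Oswald, \emph{Remarks on sublinear elliptic equations}, Nonlinear Anal. \textbf{10} (1986), 55--64.

\bibitem{CL} R. Cohen and M. Luskin, \emph{Field-induced instabilities in nematic liquid crystals}, in Nematics: Mathematical and Physical Aspects, Kluwer, 1991.

\bibitem{Dafermos} C. M. Dafermos, \emph{Stability of orientation patterns of liquid crystals subject to magnetic fields}, SIAM J. Appl. Math. \textbf{16} (1968), 1305--1318.

\bibitem{Deuling} H. J. Deuling, \emph{Deformation of nematic liquid crystals in an electric field}, Mol. Cryst. Liq. Cryst. \textbf{19} (1972), 123--131.

\bibitem{DSZ} G. Di Fratta, V. Slastikov and A. Zarnescu, \emph{Variational principles for the interaction of liquid crystals and electric fields in the Oseen--Frank model}, arXiv:2607.23315.

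\bibitem{Ericksen} J. L. Ericksen, \emph{Inequalities in liquid crystal theory}, Phys. Fluids \textbf{9} (1966), 1205--1207.

\bibitem{FZ} V. Fr\'eedericksz and V. Zolina, \emph{Forces causing the orientation of an anisotropic liquid}, Trans. Faraday Soc. \textbf{29} (1933), 919--930.

\bibitem{HKL} R. Hardt, D. Kinderlehrer and F.-H. Lin, \emph{Existence and partial regularity of static liquid crystal configurations}, Comm. Math. Phys. \textbf{105} (1986), 547--570.

\bibitem{HO} M. Hoffmann-Ostenhof and T. Hoffmann-Ostenhof, \emph{``Schr\"odinger inequalities'' and asymptotic behavior of the electron density of atoms and molecules}, Phys. Rev. A \textbf{16} (1977), 1782--1785.

\bibitem{LL} E. H. Lieb and M. Loss, \emph{Analysis}, 2nd ed., Amer. Math. Soc., 2001.

\bibitem{LP} F.-H. Lin and X.-B. Pan, \emph{Magnetic field-induced instabilities in liquid crystals}, SIAM J. Math. Anal. \textbf{38} (2007), 1588--1612.

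\bibitem{LM} F. Lonberg and R. B. Meyer, \emph{New ground state for the splay-Fr\'eedericksz transition in a polymer nematic liquid crystal}, Phys. Rev. Lett. \textbf{55} (1985), 718--721.

\bibitem{Oldano} C. Oldano, \emph{Comment on ``New ground state for the splay-Fr\'eedericksz transition in a polymer nematic liquid crystal''}, Phys. Rev. Lett. \textbf{56} (1986), 1098.

\bibitem{Saupe} A. Saupe, \emph{Die Biegungselastizit\"at der nematischen Phase von Azoxyanisol}, Z. Naturforsch. \textbf{15a} (1960), 815--822.

\bibitem{SDWT} G. I. Sfyris, K. Danas, G. Wen and N. Triantafyllidis, \emph{Freedericksz instability for the twisted nematic device: a three-dimensional analysis}, Phys. Rev. E \textbf{94} (2016), 012704.

\bibitem{Stewart} I. W. Stewart, \emph{The Static and Dynamic Continuum Theory of Liquid Crystals}, Taylor \& Francis, 2004.

\bibitem{Virga} E. G. Virga, \emph{Variational Theories for Liquid Crystals}, Chapman \& Hall, 1994.

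\end{thebibliography}

\end{document}
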